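\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\bf Exact entropy, roughness and ordering of the reconstructions
of the Si(105) surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\narrower {\small Clean Si(105) is rough and disordered, while
compressed Ge(105) orders into the single-height rebonded (SR)
structure. Both facts have been interpreted by comparing structures in
small periodic cells. We classify, for cells of any size, all
reconstructions made of dimers and bridging bonds on steps that do not
turn back, and show that they correspond to lozenge tilings. When these
structures are degenerate, their entropy is exactly
$(16G/\pi)k_B\approx4.66\,k_B$ per unit cell, where $G$ is Catalan's
constant, and the surface is logarithmically rough. We prove that the
energy of rebonding cannot by itself lift the degeneracy, and that
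$1/5$ is the smallest slope at which dimers can avoid lying side by
side. In a lattice model that penalizes dimer contacts and unrebonded
edges, SR is the unique ground state of the (105) surface and remains
ordered and flat at low temperature. Over an explicit range of step
energies it also has a lower energy than every competing orientation.}
\end{abstract}
\newpage

The first islands that form when Ge is deposited on Si(001) are bounded
by \{105\} facets \cite{mo}. These facets carry the single-height
rebonded (SR) reconstruction \cite{kds}, whose stretched bonds are
relieved by the mismatch strain \cite{fujikawa,raiteri,apl,lu}. The
appearance of such shallow facets has been attributed to a negative
formation energy of rebonded steps, balanced by their mutual repulsion
\cite{apl}.

Unstrained Si(105) behaves differently: scanning tunnelling microscopy
(STM) finds a rough surface without two-dimensional periodicity
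\cite{fujikawa,zhao}. Ciobanu {\em et al.} \cite{cswh} computed the
energies of seven models with single- and double-height steps. They
proposed that the disorder comes from the coexistence of nearly
degenerate structures, and found that compression singles out SR.
Parallel tempering \cite{ptmc} and genetic algorithms \cite{ga} later
produced many more low-energy models, and the same explanation was
offered for Si(103) \cite{si103}. These studies treat periodic cells a
few lattice constants wide. They do not determine in how many ways the
structural motifs fit together on an extended surface, whether the
mixture is rough on large scales, or whether a larger cell could hold a
structure better than SR.

Here we answer these questions exactly for an infinite class of
reconstructions that contains all seven models of Ref.~\cite{cswh}. We
first classify the structures, then compute their entropy and
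roughness, and finally identify interactions that select SR. The
description of crystal surfaces by lozenge tilings \cite{nhb,ckp} and
of steps by free fermions \cite{jrs,joos} is standard, as is the
contour method \cite{peierls,ps}. What we add is the reduction of the
reconstructed surface to such a model, its consequences for Si(105),
and a counting identity that singles out this orientation.

To construct the models, we label the sites of the diamond lattice by
integers $(i,j,z)$. Let $a=5.43$\,\AA, ${\bf e}_u=\frac a2[110]$ and
${\bf e}_v=\frac a2[1\bar10]$. The site $(i,j,z)$ lies at height $za/4$
and at the in-plane position
$(i-\frac12\lceil z/2\rceil){\bf e}_u+(j-\frac12\lfloor z/2\rfloor){\bf e}_v$.
Its upper neighbors are $(i,j,z+1)$ and $(i+1,j,z+1)$ for even $z$. For
odd $z$ the roles of $i$ and $j$ are exchanged, here and in all that
follows. Let $X_z$ be the set of occupied pairs $(i,j)$ in layer $z$.
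We call the crystal a {\em staircase} if
\begin{equation}
X_{z+1}\subset X_z,\qquad X_z-{\bf e}_u\subset X_z,\qquad
X_z-{\bf e}_v\subset X_z .
\label{stair}
\end{equation}

Drawing each site as a unit square, the boundary of $X_z$ (step $z$) is
a path with edges $U={\bf e}_u$ and $V=-{\bf e}_v$. In the coordinates
$x=i+j$ and $t=i-j$ it is a function $x_z(t)$ with
\begin{equation}
x_z(t+1)=x_z(t)\pm1,\qquad x_{z+1}(t)\le x_z(t).
\label{paths}
\end{equation}
The steps may thus have any number of kinks and may merge into steps of
any height, but they never turn back. We consider orientations $(hkl)$
with $h>|k|$, for which both kinds of edges occur; the other three
quadrants around [001] are equivalent by symmetry. If the sites are
drawn as cubes, Eq.~(\ref{stair}) describes a monotone stack, whose
projection along $(i,j,z)=(1,1,1)$ is a lozenge tiling. Every tiling
arises from one stack, up to a shift along this direction \cite{nhb}.

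We reconstruct the surface with the two kinds of bonds used in
Ref.~\cite{cswh}. A new bond may join two atoms that have lost the same
upper neighbor. It is a {\em dimer} if both atoms are two-coordinated,
and a {\em bridge} if one is two-coordinated and the other
three-coordinated. Each two-coordinated atom forms exactly one new
bond, so that no atom keeps more than one dangling bond ($db$).

For even $z$, the two-coordinated atoms of layer $z$ are those of the
terrace $W_z=X_z\setminus X_{z+1}$. For each $j$ they form a {\em row}
of $m\ge0$ consecutive atoms, which ends at a $V$ edge of step $z$. The
row is preceded, at the foot of step $z+1$, by exactly one
three-coordinated atom. New bonds can only join consecutive atoms of
this chain. The outermost atom must therefore pair with its neighbor,
and the pairing is forced all the way inwards. An even row consists of
dimers, is unrebonded, and keeps $m+1$ dangling bonds. In an odd row
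the first atom forms a bridge, and $m$ dangling bonds remain.

For a periodic structure, let $R$ be the number of rows per period, $L$
the number of even rows (empty ones included), and $A$ the number of
terrace atoms. Rows end at $V$ edges on even steps and at $U$ edges on
odd steps, so the steps have $2R$ edges in all. Before reconstruction
there are
\begin{equation}
N_b=2A+R
\label{Nb}
\end{equation}
broken bonds. The area projected on (001) is $N_ba^2/4$, since each
terrace atom contributes $a^2/2$ and the offset between layers adds
$a^2/4$ per row. On $(10n)$ the steps are $na/4$ apart and there is one
row per step length $a$, so $N_b=nR$. The $2a\times a\sqrt{6.5}$ unit
cell of (105) therefore has on average $R=4$ and $A=8$. We have shown:

\medskip\noindent
(I) {\em Every staircase has exactly one reconstruction, which has
$A+L$ dangling bonds. On (105) the number of $db$ per area
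$a^2\sqrt{6.5}$ is $4+L/2$, where $L$ is counted per unit cell. It lies
between 4 and 6, whatever the period.}
\medskip

The known models fit into this scheme as follows. A straight [010] step
has the profile $0,1,0,1,\dots$, and removing every other edge atom
gives the profile $w(t)=0,1,0,-1,\dots$, with edges $UUVV$. The SR
model is $x_z=w(t)-2z$, and the unrebonded model SU is
$x_z=(-1)^zw(t)-2z$. The DU model consists of coincident pairs of
straight steps. Removing all the edge atoms of the upper step in each
pair gives DR, and removing half of them gives DR1 or DR2. In DU1 both
steps of a pair have the profile $w$. Table~\ref{tab} lists the row
lengths. Result (I) reproduces the seven bond counts of
Ref.~\cite{cswh}.

We now give all the structures the same weight, which is the limiting
form of the near-degeneracy found in Ref.~\cite{cswh}. Take an even
number $N$ of steps on $(10n)$, repeated periodically along the slope.
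We let their length, and then $N$, tend to infinity. The integers
$y_z=(x_z-t)/2-z$ are distinct, and can be viewed as particles on a
ring. Between consecutive particles there are $(x_z-x_{z+1})/2$ empty
sites, which equals $A/2R=(n-1)/4$ on average. The particle density is
thus $\nu=4/(n+3)$.

When $t$ increases by one, each particle stays ($U$) or hops by $-1$
($V$). Particles cannot pass each other, so the transfer matrix is the
$N$th exterior power of $1+\hat S$, where $\hat S$ is the antiperiodic
shift on the ring. Its eigenvalues are products of $N$ factors
$1+e^{iq}$ with distinct wave numbers, and $|1+e^{iq}|=2\cos(q/2)$. The
leading eigenvector is the Fermi sea $|q|<\pi\nu$. Since there are two
edges per row, the entropy per row is
\begin{equation}
\sigma_n=\frac{2k_B}{\theta}\int_0^\theta\ln(2\cos\phi)\,d\phi,
\qquad \theta=\frac{2\pi}{n+3},
\label{sigma}
\end{equation}
in agreement with the known entropy of lozenge tilings \cite{ckp}. For
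$n=5$ the band is half filled, $\theta=\pi/4$, and the integral equals
$G/2$, with $G=0.91597\ldots$

At fixed $t$ the particles in the Fermi sea form a determinantal
process with kernel $K(d)=\sin(\pi\nu d)/\pi d$. The change of the
layer index across $r$ consecutive sites is the number of particles on
those sites. For $\nu=1/2$ its variance is
\begin{equation}
2\sum_{d\ge1}\min(d,r)K(d)^2
=\frac{2}{\pi^2}\sum_{d\ {\rm odd}}\frac{\min(d,r)}{d^2}
=\frac{\ln r}{\pi^2}+O(1).
\label{var}
\end{equation}
Raising $z$ by one at fixed $y$ and $t$ moves a point by $\frac a4[301]$
on average over two layers. The component of this vector along the
(105) normal is $2a/\sqrt{26}$, which converts Eq.~(\ref{var}) into a
length.

The same transfer matrix gives the abundance of multiple-height steps.
Weighting a hop from site $y$ by $\alpha_y$ replaces $1+\hat S$ by
$1+\hat S\alpha$. The generating function of the hops at a given $t$ is
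then $\det[1+\Pi(1+\hat S)^{-1}\hat S(\alpha-1)\Pi]$, where $\Pi$
projects on the sea. The hops are therefore determinantal, with kernel
\[
K_V(d)=\int_{-\pi/2}^{\pi/2}\frac{dq}{2\pi}\,
\frac{e^{iq(d+1)}}{1+e^{iq}},\qquad
K_V(0)=K_V(-1)=\frac14,\quad K_V(1)=\frac1\pi-\frac14 .
\]
Two steps share a $V$ edge when adjacent particles hop together. Given
one hop, this has probability
$[K_V(0)^2-K_V(1)K_V(-1)]/K_V(0)=\frac12-\frac1\pi$. The same holds for
$U$ edges by mirror symmetry. Collecting these results:

\medskip\noindent
(II) {\em The degenerate (105) surface has the entropy
\begin{equation}
S_0=4\sigma_5=\frac{16G}{\pi}\,k_B\approx4.665\,k_B
\label{S0}
\end{equation}
per unit cell. A fraction $\frac12-\frac1\pi\approx0.18$ of the step
edges coincide with an edge of the next step. The difference $\delta h$
between the normal displacements of two points $r$ sites apart along
the slope has the variance}
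\begin{equation}
{\rm Var}\,\delta h=\frac{2a^2}{13\pi^2}\ln r+O(1)
\approx0.46\,\mbox{\AA}^2\,\ln r .
\label{rough}
\end{equation}

Each additional unit cell thus multiplies the number of structures by
about 106, and the roughness grows without bound. The entropy also
matters when the degeneracy is only approximate. For any energy
function, Jensen's inequality bounds the free energy per cell by
$\langle E\rangle_0-TS_0$, where $\langle E\rangle_0$ is the unweighted
mean energy. At 1000\,K, $TS_0$ amounts to 2.67\,meV/\AA$^2$. This
exceeds the tight-binding energy, measured from SR, of four of the six
other models in Table~\ref{tab}. The comparison is only indicative,
because seven models do not determine $\langle E\rangle_0$.

We next turn to the effect of compression, which lowers the energy of
rebonded structures \cite{cswh}. One might expect SR to emerge once
every row is required to be rebonded. This is not the case.

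\medskip\noindent
(III) {\em The fully rebonded (105) structures, all of which have the
minimal $db$ density, have an entropy of at least
$2\sigma_2\approx1.47\,k_B$ per unit cell. Those with exactly the row
lengths of SR, half of them $m=1$ and half $m=3$, have an entropy of at
least $k_B\ln2$ per unit cell. No energy of the form
$\sum_{\rm rows}\varphi(m)$ can therefore have SR as its only ground
state.}
\medskip

To see this, take any staircase $Y$ of orientation (102). Replace each
site by a $2\times2$ block in the same layer, and translate layer $z$
by $-\lceil z/2\rceil{\bf e}_u-\lfloor z/2\rfloor{\bf e}_v$. The result
is a staircase in which each row of length $m$ has become two rows of
length $2m+1$. The mean row length changes from $1/2$ to 2, so the new
surface is a fully rebonded (105). The map is injective and two rows of
$Y$ give one unit cell, which proves the first bound. For the second,
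let $Y_{2k}=\{i+j\le-k\}$, and let $Y_{2k+1}$ consist of $Y_{2k+2}$ and
an arbitrary subset of the diagonal $i+j=-k$. Every choice satisfies
Eq.~(\ref{stair}) and has equal numbers of rows with $m=0$ and $m=1$.
After doubling, there is one free binary choice per unit cell.

The selection of SR must therefore involve an interaction between
different rows. We say that two dimer atoms of a terrace make a {\em
side contact} if they are neighbors in adjacent rows. They make an {\em
end contact} if they are neighbors in one row but belong to different
dimers. With $C$ and $C'$ the numbers of these contacts, we consider
the energy
\begin{equation}
H=\kappa R+\lambda L+JC+J'C' .
\label{H}
\end{equation}
If $D$ and $B$ count dimers and bridges, then $N_b=4D+3B+L$ and
$R=B+L$. Hence the first two terms represent any assignment of fixed
energies to dimers, bridges and unrebonded edge atoms, up to a constant
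per projected area.

Compression favors bridges, and so raises $\lambda$. A cost $J>0$ for
packing dimers side by side is suggested by the dimer vacancy lines
that interrupt the dimer rows of compressed Ge(001) \cite{liu}. It is
also consistent with Ref.~\cite{cswh}, where DR lies above SR for all
three potentials, although the two differ in Table~\ref{tab} only
through $C$. The term $J'>0$ penalizes wide terraces and acts as a step
repulsion.

The key to Eq.~(\ref{H}) is to count the terrace atoms across the rows.
For even $z$, let
\[
W_z'=X_z\setminus(X_{z+1}+{\bf e}_u),
\]
which is the terrace without the first atom of each row. All the atoms
of $W'_z$ belong to dimers. By Eq.~(\ref{stair}), each {\em column} of
$W'_z$ (fixed $i$) is either empty or an interval that ends at the
corresponding $U$ edge of step $z$. Let $P$ be the number of
neighboring pairs within these columns. Each pair is a side contact, so
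$P\le C$. A nonempty column has one more atom than it has pairs, and
each nonempty row supplies one further atom of $W_z$. Every step edge
belongs to exactly one row or one column. Thus $A=2R+P-O$, where $O$ is
the total number of empty rows and columns, and Eq.~(\ref{Nb}) gives
\begin{equation}
N_b=5R+2(P-O).
\label{identity}
\end{equation}

This identity holds for every periodic staircase. On $(10n)$ it implies
$C\ge(n-5)R/2$, so side contacts are unavoidable on all surfaces
shallower than (105). On (105) itself it gives $P=O$. If we define
\begin{equation}
H_\mu=\lambda L+J'C'+J(C-P)+(J-\mu)P+\mu O ,
\label{Hmu}
\end{equation}
then Eq.~(\ref{identity}) yields
\begin{equation}
H=\frac{\kappa}{5}N_b+H_{2\kappa/5}\ \ \mbox{for any orientation},\qquad
H=\kappa R+H_{J/2}\ \ \mbox{on (105)}.
\label{split}
\end{equation}
For $\lambda,J'>0$ and $0<\mu<J$, the quantity $H_\mu$ is a sum of
positive costs attached to local {\em defects}. These are the
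unrebonded edge atoms (those of empty rows included), the contacts of
either kind, and the empty columns.

We claim that SR is the only staircase, periodic or not, that has no
defects. Let $z$ be even. The absence of side contacts means that each
column of $W'_z$ contains at most its end atom, so
$X_z-{\bf e}_v\subset X_{z+1}+{\bf e}_u$. The absence of empty rows
means that $X_{z+1}+{\bf e}_u\subset X_z$. The absence of empty columns
sharpens this to $X_{z+1}+{\bf e}_u\subset X_z-{\bf e}_v$. With the
same reasoning for odd $z$, we obtain
\begin{equation}
X_{z+1}=X_z-{\bf e}_u-{\bf e}_v\qquad\mbox{for all }z.
\label{parallel}
\end{equation}
All the steps therefore have the same shape. A maximal run of $k\ge1$
edges $U$ now produces a row of length $k+1$ on the even terraces, and
a run of edges $V$ does the same on the odd ones. This row must be odd
in order to be rebonded, and of length at most 3 in order to avoid end
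contacts. Hence every run has $k=2$, and the structure is SR.
Conversely, SR obeys Eq.~(\ref{parallel}) and has only rows with $m=1$
and 3, so it has no defects. Equation~(\ref{split}) now gives:

\medskip\noindent
(IV) {\em For all $\lambda,J,J'>0$, SR is the unique ground state of
the (105) surface up to translations, among structures of any period.
If in addition $0<\kappa<5J/2$, SR has a strictly lower energy per
projected area than any other periodic staircase of any orientation.}
\medskip

It is also below the flat (001) surface, for which
$H/N_b\ge J/2>\kappa/5$. Steps are favorable as long as they remove
side contacts, and the last contacts can disappear exactly at slope
$1/5$. This gives a discrete counterpart to the continuum balance of
Ref.~\cite{apl}, in which the index 5 does not depend on the values of
the parameters. None of the three penalties can be omitted. The case
$J=0$ is covered by (III). For $J'=0$, steps that obey
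Eq.~(\ref{parallel}) can have runs of any even length at no cost. For
$\lambda=0$, such steps with period $UVUUVV$ have no contacts and are
degenerate with SR.

Finally, we show that the order survives at nonzero temperature. Choose
a box in the plane of the tiling, and give Boltzmann weights to all the
structures that agree with a fixed copy $s_0$ of SR outside it. Let
$\epsilon=\min(\lambda,J/2,J')>0$.

\medskip\noindent
(V) {\em There is a constant $c$ such that, for $k_BT<\epsilon/c$, the
probability of a departure from $s_0$ at any given site is at most
$c\exp(-\epsilon/ck_BT)$. The same bound holds for the mean square
deviation of the height, measured in layers. Both bounds are
independent of the size of the box.}
\medskip

The proof follows the method of Refs.~\cite{peierls,ps}. Each of these
structures can be embedded in a large periodic cell, so its energy
relative to $s_0$ is $H_{J/2}$, and each defect costs at least
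$\epsilon$. At each vertex of the tiling lattice, identified with
$\mathbb Z^2$, we record the adjacent tiles, the parity of $z$ and the
new bonds. This gives finitely many states per site, subject to local
rules. The copies of SR give finitely many periodic patterns, all of
them translates of $s_0$.

We use the maximum norm. Choose $\rho$ larger than the range of the
rules and of the defects, and larger than the translations that take
each pattern to $s_0$. Take it also so large that two different
patterns differ within every box of radius $\rho$. Only SR is free of
defects, so by compactness there is a $\rho'\ge10\rho$ with the
following property. If no defect lies within $\rho'$ of a site, the
structure agrees with one SR pattern within $10\rho$ of that site. We
call such sites good. A {\em contour} is a connected component of the
remaining sites, with diagonal neighbors counted as adjacent. A contour
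of $k$ sites contains defects of total energy at least
$\epsilon k/(2\rho'+1)^2$.

Let $\gamma$ be a contour of $k$ sites that is not enclosed by another.
In each component of its complement, the sites bordering $\gamma$ are
good and form a connected set \cite{timar}. They therefore all see the
same pattern, which is $s_0$ for the outer component. Let $\Lambda_s$
be the union of the components bordered by the pattern $s$. The
structure in $\Lambda_s$, continued by $s$ outside, obeys the local
rules, and it departs from $s$ only at depths of at least $10\rho$
inside $\Lambda_s$.

Translate each of these continued structures so that $s$ becomes $s_0$,
leaving the one with $s=s_0$ in place. The departures stay at depths of
at least $9\rho$ inside the disjoint sets $\Lambda_s$, so they can be
superposed on $s_0$ without interfering. They also stay inside the box,
because a component with $s\ne s_0$ extends at most $\rho$ beyond it.
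The new structure has lost the defects in $\gamma$ and kept all the
others. The old structure can be recovered from the new one, given the
states on $\gamma$ and the patterns assigned to the components. For
fixed $\gamma$ there are at most $c_1^k$ choices of these data. The
probability of $\gamma$ is thus at most
\begin{equation}
c_1^k\exp\left[-\frac{\epsilon k}{(2\rho'+1)^2k_BT}\right].
\label{contour}
\end{equation}

At most $c_2^k$ contours of $k$ sites contain or enclose a given site.
The region outside all contours is connected and carries the pattern
$s_0$, so the heights there are those of $s_0$. On or inside an
outermost contour of $k$ sites the height deviates by $O(k)$, since it
changes by at most one between neighboring sites. Summing
Eq.~(\ref{contour}) over contours, with weights 1 and $k^2$, proves
(V).

This conclusion does not depend on the exact form of Eq.~(\ref{H}). Add
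any translation-invariant interaction of finite range whose local terms
are bounded by $\eta$, and let $\rho$ exceed its range by a period of
SR. After averaging the terms over a period and subtracting a constant,
they vanish at good sites. Erasing $\gamma$ then changes the added
energy by at most $2\eta k$. Hence (V) holds, with another constant,
whenever $\eta<\epsilon/[4(2\rho'+1)^2]$.

These results are exact for the lattice model, whose limits should be
kept in mind. It leaves out steps that turn back, adatoms, and motifs
such as the over-coordinated atoms found in Ref.~\cite{ptmc}. It also
omits dimer buckling and long-range elasticity. Equation~(\ref{H}) has
not been fitted to Si or Ge; it gives equal energies, for example, to
DR1 and DR2, which tight binding separates. We have proved roughness at
$\lambda=J=J'=0$ and order at large $\epsilon/k_BT$, but we have not
located the transition between these regimes.

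In summary, we have replaced the finite lists of Si(105) models by a
complete classification of the dimer-and-bridge reconstructions on
steps that do not turn back. In the degenerate limit they have an
entropy of $(16G/\pi)k_B$ per unit cell and form a rough mixture of
single- and multiple-height steps, which makes the proposal of
Ref.~\cite{cswh} quantitative. Rebonding alone leaves an extensive
degeneracy. Adding a cost for dimer contacts selects SR, orders the
surface at low temperature, and can fix the facet orientation at
\{105\}. STM measurements of height correlations and step statistics on
well-annealed Si(105) could test how close the real surface is to the
degenerate limit, and first-principles values of $J$ and $J'$ under
strain would test the ordering mechanism.

\begin{table}[p]
\begin{center}
\begin{tabular}{l c c c c c c}
\hline\hline
 & Row lengths & $L$ & $C$ & $C'$ & $4+L/2$ & TB \\
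 & & & & & $db/a^2\sqrt{6.5}$ & meV/\AA$^2$ \\
\hline
SU  & $(2,2;\,2,2)$ & 4 & 4 & 0 & 6 & 0.76 \\
SR  & $(1,3;\,1,3)$ & 0 & 0 & 0 & 4 & 0    \\
DU  & $(0,0;\,4,4)$ & 4 & 6 & 2 & 6 & 2.06 \\
DU1 & $(0,0;\,4,4)$ & 4 & 6 & 2 & 6 & 4.25 \\
DR  & $(1,1;\,3,3)$ & 0 & 2 & 0 & 4 & 4.25 \\
DR1 & $(0,1;\,3,4)$ & 2 & 4 & 1 & 5 & 2.44 \\
DR2 & $(0,1;\,3,4)$ & 2 & 4 & 1 & 5 & 0.70 \\
\hline\hline
\end{tabular}
\caption{The seven models of Ref.~\cite{cswh} described as staircases.
Row lengths are given for two consecutive terraces. The numbers of
unrebonded rows ($L$), side contacts ($C$) and end contacts ($C'$) refer
to an area $2a\times a\sqrt{6.5}$. The last column lists the
tight-binding (TB) surface energies reported in Ref.~\cite{cswh},
measured from that of SR.}
\label{tab}
\end{center}
\end{table}

\end{document}
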